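# The weak axiom does not imply convex preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kihlstrom, Mas-Colell and Sonnenschein (1976) conjectured that every continuously differentiable demand function that satisfies the weak axiom of revealed preference is generated by a strictly convex, possibly nontransitive, preference relation. We show that the conjecture is false whenever there are at least three commodities. First, we construct a smooth demand function, defined at all prices and with a negative definite substitution matrix, four observations of which contradict convexity. Second, we show that the demand functions for which finite data contradict convexity are open and dense among those to which the conjecture refers.

&nbsp;

If an individual never reverses a choice between two bundles, does she behave as if she had convex preferences, even if not transitive ones? If she does not, can finitely many observations of her demand prove it? Is such an individual an exception?

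Samuelson (1938) proposed the weak axiom as a foundation for the theory of demand. It is equivalent to the strong axiom of Houthakker (1950) with two commodities (Rose, 1958), but not with three (Gale, 1960). This left open what kind of individual the weak axiom describes.

Sonnenschein (1971) showed that convexity can replace transitivity in the proof that demand exists. Shafer (1974) showed that a complete, continuous and strictly convex relation generates a continuous demand function that satisfies the weak axiom. Kihlstrom, Mas-Colell and Sonnenschein (1976) related the weak axiom to the negative semidefiniteness of the substitution matrix, and they conjectured a converse to Shafer's result: a continuously differentiable demand function that satisfies the weak axiom is generated by a strictly convex preference relation.

Later work changed either the conclusion or the hypothesis. Kim and Richter (1986) and Quah (2006) obtained rationalizations by relations that need not be convex in this sense. John (2001) characterized the finite data sets that are rationalized by a concave, skew-symmetric preference function, by a condition stronger than the weak axiom. The closest result to ours is in Aguiar et al. (arXiv:1906.00296, Example 8), where a finite data set negates a finite version of the conjecture. That does not decide the conjecture itself, because finitely many observations that satisfy the weak axiom need not belong to any demand function that satisfies it.

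Our Proposition 1, on inference from finite data, adapts an idea of Kübler, Malhotra and Polemarchakis (2021). They show that, as observed prices become dense, finitely many observations determine exactly how an individual ranks two bundles between which she was never asked to choose. Their inference runs along chains of revealed preference, and a compactness argument makes it uniform. We apply the idea with convexity in place of transitivity. Finite data still rank pairs that were never offered, and any convex preference relation behind the data must agree with them. To refute the conjecture, it is therefore enough to find a demand function for which the data eventually rank some pair in both directions.

We construct one. It is smooth, it is a diffeomorphism of the positive orthant, and it coincides with Cobb-Douglas demand outside an arbitrarily small set of prices. The contradiction involves only interior bundles, and it uses neither continuity nor monotonicity of preferences. Since it rests on finitely many strict inequalities, it survives small errors in the observations. This allows us to show that the conjecture fails on an open and dense set.

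Section 1 contains definitions and the inference from finite data. Section 2 constructs the example as an inverse demand function. Section 3 turns it into a demand function and proves the main results.

## 1 Preliminaries

### 1.1 Preferences

There are $L\ge2$ commodities, and the consumption set is $\mathbf X=\mathbb R^L_+$. A preference relation $\succeq$ is a complete binary relation on $\mathbf X$, not necessarily transitive. We write $x\succ y$ if $y\succeq x$ fails. The relation is continuous if its graph is closed. It is strictly convex if
$$
y\succeq x,\quad y'\succeq x,\quad y\ne y'\quad\Longrightarrow\quad \lambda y+(1-\lambda)y'\succ x\quad\text{for all }\lambda\in(0,1).
$$

### 1.2 Demand

Income is normalized to one, and $\mathbf B(p)=\{x\in\mathbf X:p\cdot x\le1\}$. A demand function is a map $f:\mathbb R^L_{++}\to\mathbf X$ with $p\cdot f(p)=1$. It satisfies the weak axiom if
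$$
p\cdot f(q)\le1\ \text{ and }\ q\cdot f(p)\le1\quad\Longrightarrow\quad f(p)=f(q).
$$
A preference relation generates $f$ on a set of prices $\mathbf P$ if, for each $p\in\mathbf P$, the bundle $f(p)$ is the only $x\in\mathbf B(p)$ with $x\succeq y$ for all $y\in\mathbf B(p)$.

We shall rule out something weaker than generation by a strictly convex relation.

**Definition 1.** A *convex rationalization* of $f$ on $\mathbf P$ is an asymmetric relation $\succ$ such that every set $\{y:y\succ x\}$ is convex, and $f(p)\succ y$ whenever $p\in\mathbf P$ and $p\cdot y<1$.

If a strictly convex relation generates $f$ on $\mathbf P$, its strict part is a convex rationalization. Asymmetry and convexity are immediate. If $p\cdot y<1$ and $y\succeq f(p)$, the midpoint of $y$ and $f(p)$ is affordable and strictly preferred to $f(p)$, which is impossible.

Demand and inverse demand satisfy the same differential condition, so we state it for any vector field. A $C^1$ field $G$ on an open subset of $\mathbb R^L$ is *regular* if it does not vanish and
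$$
v\ne0,\quad v\cdot G(x)=0\quad\Longrightarrow\quad v\cdot DG(x)v<0. \tag{1}
$$
For a demand function, (1) says that the substitution matrix is negative definite in all directions other than that of the price vector.

Regularity is preserved when $G$ is multiplied by a positive $C^1$ function. It is also preserved by an affine change of coordinates $x=A\xi+c$, provided that $G$ is transformed like a price vector, into $A^{\mathsf T}G(A\xi+c)$. We always transform fields in this way.

The following facts are essentially due to Kihlstrom, Mas-Colell and Sonnenschein (1976).

**Lemma 1.**

(a) *Let $G$ be regular on a convex open set, with $x\cdot G(x)=1$. Then*
$$
\max\{x\cdot G(y),\,y\cdot G(x)\}>1\quad\text{for all }x\ne y, \tag{2}
$$
*and $G$ is a diffeomorphism onto an open set, with a regular inverse. In particular, a regular demand function satisfies the weak axiom.*

(b) *If a $C^1$ demand function $f$ satisfies the weak axiom, then $v\cdot f(p)=0$ implies $v\cdot Df(p)v\le0$.*

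*Proof.* (a) Let $v=y-x$ and $m(t)=v\cdot G(x+tv)$. By (1), $m'<0$ at every zero of $m$. Hence $m(0)\le0$ implies $m(1)<0$. As $m(0)=y\cdot G(x)-1$ and $m(1)=1-x\cdot G(y)$, this proves (2), and (2) implies that $G$ is injective.

Differentiating $x\cdot G(x)=1$ gives $x\cdot DG(x)v=-v\cdot G(x)$. Thus $w=DG(x)v$ is orthogonal to $x$ exactly when $v$ is orthogonal to $G(x)$. In that case $v\cdot w<0$ unless $v=0$. This shows both that $DG(x)$ is invertible and that the inverse of $G$ satisfies (1).

(b) For $q=p+tv$ we have $q\cdot f(p)=1$, so the weak axiom gives $p\cdot f(q)\ge1$. Therefore $tv\cdot(f(q)-f(p))=1-p\cdot f(q)\le0$. Divide by $t^2$ and let $t\to0$. ∎

### 1.3 A preliminary result

Let $\mathbf P$ be a nonempty open set of prices, and let $(p_k)$ be a dense sequence in $\mathbf P$. After $n$ observations, write
$$
x\succ^{R_n}y\quad\text{if}\quad x\in\operatorname{conv}\{f(p_k):k\le n,\ p_k\cdot y<1\}.
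$$
Convex hulls enter here as they do in Varian (1982), but there are no chains. If $x\succ^{R_n}y$, then $x\succ y$ for every convex rationalization of the first $n$ observations. The corresponding set for unlimited data is
$$
\mathbf U(y)=\operatorname{conv}\{f(p):p\in\mathbf P,\ p\cdot y<1\}.
$$
The next result is the counterpart, without transitivity, of the inference in Kübler, Malhotra and Polemarchakis (2021). The finite subcover argument follows the proof of their Theorem 2.

**Proposition 1.** *Let $f$ be continuous and $x\in\operatorname{int}\mathbf U(y)$. There are $n$ and $\epsilon>0$ such that*
$$
x\in\operatorname{int}\operatorname{conv}\{x_k:k\le n,\ p_k\cdot y<1\}
$$
*whenever $\|x_k-f(p_k)\|\le\epsilon$ for all $k\le n$. In particular, $x\succ^{R_n}y$.*

*Proof.* For each unit vector $e$ there is a $p\in\mathbf P$ with $p\cdot y<1$ and $e\cdot(f(p)-x)>0$. By continuity and density, $p$ can be taken to be some $p_k$. Hence the open sets
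$$
\{e:e\cdot(f(p_k)-x)>1/j\},\qquad p_k\cdot y<1,\quad j=1,2,\dots,
$$
cover the unit sphere. Take a finite subcover. Let $n$ be the largest $k$, and $\epsilon$ the smallest $1/j$, that occur in it. For every $e$ there is then a $k\le n$ with $p_k\cdot y<1$ and $e\cdot(x_k-x)>0$. The separation theorem gives the result. ∎

**Definition 2.** A continuous demand function is *refuted on* $\mathbf P$ if there are bundles $a$ and $b$ with $a\in\operatorname{int}\mathbf U(b)$ and $b\in\operatorname{int}\mathbf U(a)$.

Proposition 1 has two consequences. If $f$ is refuted on $\mathbf P$, every dense sequence in $\mathbf P$ has a finite initial segment on which $f$ has no convex rationalization. Also, every continuous demand function that is close enough to $f$ at those finitely many prices is refuted on $\mathbf P$.

With two commodities, the weak axiom excludes this. Finite data then satisfy the strong axiom (Rose, 1958), so they are rationalized by a concave and increasing utility function (Afriat, 1967). Since membership in $\mathbf U(y)$ involves finitely many prices, the relation $x\in\mathbf U(y)$ is asymmetric, and it is itself a convex rationalization.

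With three commodities, it is easy to contradict convexity if the data need not come from a demand function. In an example of Keiding and Tvede (2013), income is 22, and the bundles $(4,1,1)$, $(1,4,1)$, $(1,1,4)$ are chosen at the prices $(4,1,5)$, $(5,4,1)$, $(1,5,4)$. The weak axiom holds. The average bundle costs 20 at each price vector, so convexity would make it strictly preferred to itself.

However, the three bundles also cost 20 at the average prices, and whatever is chosen at those prices is affordable in one of the three budgets. The data therefore have no extension that satisfies the weak axiom. The difficulty in the conjecture is that the weak axiom must hold at all prices.

## 2 Inverse demand

In this section, $G(x)$ stands for the prices, up to scale, at which $x$ is chosen. Four points $a_+,a_-,b_+,b_-$, with midpoints $a=(a_++a_-)/2$ and $b=(b_++b_-)/2$, form a *cross* for $G$ if
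$$
G(a_\pm)\cdot(a_\pm-b)>0,\qquad G(b_\pm)\cdot(b_\pm-a)>0. \tag{3}
$$
Thus $b$ is strictly cheaper when $a_+$ or $a_-$ is chosen, and $a$ is strictly cheaper when $b_+$ or $b_-$ is chosen. Crosses are preserved by affine changes of coordinates and by positive rescaling of $G$.

We construct a regular field with a cross. Positivity of prices and quantities is restored in Section 3.

### 2.1 Four bundles

Let $L=3$, and let
$$
a_\pm=(\pm1,0,1),\qquad b_\pm=(0,\pm1,-1),
$$
so that $a=(0,0,1)$ and $b=(0,0,-1)$. The convex hull of the four points is
$$
\mathbf T=\left\{x:\ |x_1|\le\tfrac12(1+x_3),\ \ |x_2|\le\tfrac12(1-x_3)\right\}.
$$
We start from the affine field
$$
\gamma(x)=(1-x_2+x_3,\ \ 1+x_1-x_3,\ \ x_2-x_1).
$$
Its components sum to 2, so it does not vanish. Its Jacobian is skew-symmetric, and substitution gives
$$
\gamma(a_\pm)\cdot(a_\pm-b)=\gamma(b_\pm)\cdot(b_\pm-a)=0. \tag{4}
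$$
Hence $\gamma$ satisfies both (1) and (3) with equalities in place of the strict inequalities. We look for a perturbation that makes all of them strict.

Call $v$ *horizontal* at $x$ if $v\cdot\gamma(x)=0$. Call a field $h$ *horizontally increasing* on a set if $v\cdot Dh(x)v>0$ for every $x$ in the set and every nonzero $v$ that is horizontal at $x$. This is a strict form of monotonicity on the Heisenberg group, for which see Calogero and Pini (2014). No result from that theory is needed.

For $K>0$ and $\delta=1/K$, define
$$
\phi(x)=7x_3-(10-2x_3)x_1^2+(10+2x_3)x_2^2,
$$
$$
h(x)=\left(Kx_1,\ \ Kx_2,\ \ \phi(x)-\frac{Kx_1^2}{1+\delta+x_3}+\frac{Kx_2^2}{1+\delta-x_3}\right).
$$
The field $h$ is smooth on a neighborhood of $\mathbf T$.

**Lemma 2.** *For $K$ large, $h$ is horizontally increasing on $\mathbf T$, and*
$$
h(a_\pm)\cdot(a_\pm-b)<0,\qquad h(b_\pm)\cdot(b_\pm-a)<0. \tag{5}
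$$

*Proof.* We have $\phi(a_\pm)=-1$ and $\phi(b_\pm)=1$. Each of the four expressions in (5) therefore equals
$$
K-2-\frac{2K}{2+\delta}=-2+\frac1{2+\delta}<0.
$$

For $x\in\mathbf T$, set
$$
s=\frac{x_1}{1+\delta+x_3},\qquad t=\frac{x_2}{1+\delta-x_3},
$$
so that $|s|,|t|\le\frac12$. Differentiation gives
$$
v\cdot Dh(x)v=K(v_1-sv_3)^2+K(v_2+tv_3)^2+v_3\,\nabla\phi(x)\cdot v. \tag{6}
$$

Suppose that, along a sequence $K\to\infty$, there are points $x\in\mathbf T$ and horizontal unit vectors $v$ at which (6) is at most zero. Pass to a subsequence along which $(x,v,s,t)$ converges, and use the same letters for the limit. The last term of (6) is bounded, so both squares tend to zero. In the limit,
$$
v=v_3\,(s,-t,1),\qquad v_3\ne0,\qquad x_1=s(1+x_3),\qquad x_2=t(1-x_3),
$$
and
$$
\gamma(x)\cdot(s,-t,1)=0,\qquad \nabla\phi(x)\cdot(s,-t,1)\le0. \tag{7}
$$
Substituting for $x_1$ and $x_2$, we find
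$$
\gamma(x)\cdot(s,-t,1)=-sx_2-tx_1=-2st,
$$
$$
\nabla\phi(x)\cdot(s,-t,1)=7-6s^2(1+x_3)(3-x_3)-6t^2(1-x_3)(3+x_3).
$$
By (7) and the first identity, $s=0$ or $t=0$. The products $(1+x_3)(3-x_3)$ and $(1-x_3)(3+x_3)$ are at most 4, and $s^2,t^2\le\frac14$. The second expression is therefore at least $7-6=1$. This contradicts (7). ∎

No field that is monotone in all directions satisfies (5), since the four expressions add up to
$$
\tfrac12\sum_{i,j\in\{+,-\}}(h(a_i)-h(b_j))\cdot(a_i-b_j).
$$
The construction works because the four edges $[a_i,b_j]$ are not horizontal. In the limit, the terms in $K$ take care of every direction except those of the segments that join $[a_-,a_+]$ to $[b_-,b_+]$. Such a segment is horizontal only if it ends at $a$ or at $b$, and on those segments $\phi$ increases with $x_3$.

### 2.2 Extension to the whole space

For small $\epsilon>0$, the field $\gamma-\epsilon h$ is regular near $\mathbf T$ and has a cross. To insert it into a demand function, we need it to be defined everywhere and to have a simple form far from the cross. Write points of $\mathbb R^L$ as $(u,z)\in\mathbb R^{L-1}\times\mathbb R$. We call a matrix negative definite if its symmetric part is.

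**Lemma 3.** *Let $L\ge3$. There is a smooth regular field $(Q(u,z),1)$ on $\mathbb R^L$ that has a cross and satisfies $Q(u,z)=Bu$ outside a compact set, for some negative definite matrix $B$.*

*Proof.* *Step 1: coordinates.* The linear change of coordinates
$$
u_1=x_1-x_3,\qquad u_2=x_2-x_3,\qquad z=x_1+x_2
$$
transforms $\gamma$ into $(-u_2,u_1,1)$. If $L>3$, add coordinates $u_3,\dots,u_{L-1}$. Give $\gamma$ the additional components $0$, and give $h$ the additional components $u_3,\dots,u_{L-1}$. Place $\mathbf T$ in the subspace on which the new coordinates vanish. Then
$$
\gamma(u,z)=(Ju,1),\qquad Ju=(-u_2,u_1,0,\dots,0).
$$
Relations (4) and (5) still hold. The field $h$ is horizontally increasing on $\mathbf T$ and so, by compactness, on a neighborhood of $\mathbf T$.

For $\rho>0$, let $\Delta_\rho(u,z)=(\rho u,\rho^2z)$. Define the dilation $G^\rho$ of a field $G$ by
$$
G^\rho(\Delta_\rho x)=\rho^2\Delta_\rho^{-1}G(x).
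$$
This is a linear change of coordinates followed by multiplication by a positive constant. It fixes every field of the form $(Mu,1)$, and in particular $\gamma$. Hence it preserves regularity and the property of being horizontally increasing. It also preserves (3), (4) and (5), with the four points replaced by their images under $\Delta_\rho$.

*Step 2: gluing.* Let $\psi$ be a smooth function such that $\nabla\psi$ is horizontally increasing on $\mathbb R^L$ and $\mathbf S=\{\psi\le0\}$ is compact. Let $w$ be smooth and horizontally increasing on an open set $\mathbf V\supset\mathbf S$. Choose a smooth function $\chi$ with compact support in $\mathbf V$ that equals one near $\mathbf S$. Choose a smooth nondecreasing function $\beta$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. We claim that, for $C$ large,
$$
\chi w+C\,\beta(\psi)\nabla\psi \tag{8}
$$
is horizontally increasing on $\mathbb R^L$. It clearly equals $w$ on $\mathbf S$.

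The quadratic form of the Jacobian of $\beta(\psi)\nabla\psi$ is
$$
\beta'(\psi)(\nabla\psi\cdot v)^2+\beta(\psi)\,v\cdot D^2\psi\,v.
$$
On horizontal unit vectors, it is nonnegative everywhere and positive outside $\mathbf S$. This proves the claim on the interior of $\{\chi=1\}$ and outside the support of $\chi$. The remaining points form a compact set disjoint from $\mathbf S$. There the form has a positive lower bound, and a large $C$ suffices.

*Step 3: a first extension.* Since $\mathbf T$ is compact and convex, there is a smooth $\psi$ with positive definite Hessian such that $\{\psi\le0\}$ is compact, contains $\mathbf T$, and lies in the neighborhood found in Step 1. For example, mollify the squared distance to $\mathbf T$, add a small multiple of the squared norm, and subtract a small constant. Step 2 gives a field $h_1$ that is horizontally increasing on $\mathbb R^L$ and equals $h$ on $\mathbf T$.

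*Step 4: a second extension.* Take a smooth function $\eta$ with compact support and $\eta(0)=1$, and set
$$
\psi(u,z)=\tfrac12\|u\|^2+\sigma\,(1-2\eta(u,z)).
$$
A nonzero horizontal vector has a nonzero $u$-component. Since $\eta$ has compact support, it follows that $\nabla\psi$ is horizontally increasing for small $\sigma>0$. We have $\psi(0)=-\sigma$, and $\psi\ge\sigma$ outside the support of $\eta$. So $\mathbf S=\{\psi\le0\}$ is a compact neighborhood of the origin.

Choose $\rho$ with $\Delta_\rho\mathbf T\subset\mathbf S$. Apply Step 2 to $w=h_1^\rho$, with $\beta=1$ on $[\sigma,\infty)$. The resulting field $h_2$ is horizontally increasing on $\mathbb R^L$. It satisfies (5) at the four dilated points, and it equals $(Cu,0)$ outside a compact set $\mathbf K$.

*Step 5: the field.* Let $G=\gamma-\epsilon h_2$. By (4) and (5), $G$ has a cross for every $\epsilon>0$. Outside $\mathbf K$ it equals $(Bu,1)$, where $B=J-\epsilon CI$ is negative definite, so it is regular there.

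Since $D\gamma$ is skew-symmetric,
$$
v\cdot DG\,v=-\epsilon\,v\cdot Dh_2\,v.
$$
Consider the pairs $(x,v)$ with $x\in\mathbf K$, $\|v\|=1$ and $v\cdot Dh_2(x)v\le0$. They form a compact set on which $v\cdot\gamma(x)\ne0$. For small $\epsilon$, we also have $v\cdot G(x)\ne0$ on this set, so (1) holds on $\mathbf K$.

For small $\epsilon$, the last component of $G$ is positive everywhere. Dividing $G$ by it gives the required field. ∎

## 3 Individual demand

### 3.1 Refutation of the conjecture

Dilation shrinks the cross of Lemma 3 without changing the field far from it. It is therefore enough to make a given inverse demand function proportional to $(Bu,1)$ near one bundle. This gives our main result.

**Theorem 1.** *Let $L\ge3$, let $f$ be a regular demand function, let $\mathbf P$ be a nonempty open set of prices, and let $\epsilon>0$. There is a regular demand function $\tilde f$ with the following properties.*

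1. *It equals $f$ outside a compact subset of $\mathbf P$, has the same range as $f$, and satisfies $\sup_p\|\tilde f(p)-f(p)\|<\epsilon$. It is $C^\infty$ if $f$ is.*
2. *It is refuted on $\mathbf P$, and there are four prices in $\mathbf P$ on which it has no convex rationalization.*

*In particular, $\tilde f$ is continuously differentiable and satisfies the weak axiom, but no strictly convex preference relation generates it.*

*Proof.* Fix $p_0\in\mathbf P$ and let $x_0=f(p_0)$. By Lemma 1, the range of $f$ is open, and $g=f^{-1}$ is regular.

Choose affine coordinates $\xi=(u,z)$ with origin at $x_0$ and $z=p_0\cdot(x-x_0)$. On a small open ball $\mathbf O$ around the origin, $g$ is a positive multiple of a $C^1$ field $(q(\xi),1)$ with $q(0)=0$. The vectors orthogonal to $(q,1)$ are those of the form $(e,-q\cdot e)$. A field $(q,1)$ is therefore regular exactly when
$$
e\cdot D_uq\,e-(q\cdot e)(\partial_zq\cdot e)<0\quad\text{for all }e\ne0. \tag{9}
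$$
In particular, $D_uq(0)$ is negative definite.

*Step 1: making the field linear.* Let $Q$ and $B$ be as in Lemma 3. Fix a smooth $\theta_0:\mathbb R\to[0,1]$ that equals one on $(-\infty,-2]$ and zero on $[-1,\infty)$. For small $r>0$, set
$$
\theta(\xi)=\theta_0\big(r\log(\|\xi\|/r)\big),\qquad\theta(0)=1.
$$
This function is smooth and equals one near the origin. Its support lies in the interior of $\mathbf E=\{\|\xi\|\le r\}$, and $\|\xi\|\,\|\nabla\theta(\xi)\|=O(r)$.

Define
$$
q_1=\theta\,Bu+(1-\theta)\,q.
$$
Since $Bu-q(\xi)=O(\|\xi\|)$, we have, uniformly on $\mathbf E$ as $r\to0$,
$$
q_1=O(r),\qquad\partial_zq_1=O(1),\qquad D_uq_1=\theta B+(1-\theta)D_uq(0)+o(1).
$$
Convex combinations of $B$ and $D_uq(0)$ are uniformly negative definite. Hence $q_1$ satisfies (9) on $\mathbf O$ when $r$ is small.

*Step 2: inserting the cross.* The dilation of $(Q,1)$ is $(Q_\rho,1)$, where
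$$
Q_\rho(u,z)=\rho\,Q(u/\rho,\,z/\rho^2).
$$
The difference $Q_\rho-Bu$ is $O(\rho)$, and its support shrinks to the origin as $\rho\to0$. Choose $\rho\le r$ so small that this support and the dilated cross lie in an open ball on which $\theta=1$. Set
$$
q_2=q_1+(Q_\rho-Bu).
$$
Near every point of $\mathbf O$, the map $q_2$ coincides with $q_1$ or with $Q_\rho$. So $(q_2,1)$ is regular on $\mathbf O$, and it has a cross in $\mathbf E$. Moreover, $q_2=q$ outside a compact subset of the interior of $\mathbf E$, and $q_2=O(r)$ on $\mathbf E$.

*Step 3: returning to demand.* Let $G$ be the field $(q_2,1)$ in the original coordinates. On $\mathbf E$ we have $G=p_0+O(r)$, and on the rest of $\mathbf O$ it is a positive multiple of $g$. For small $r$, the field
$$
\tilde g(x)=\frac{G(x)}{x\cdot G(x)}
$$
is therefore well defined and regular on $\mathbf O$. It equals $g$ outside the interior of $\mathbf E$, and $\tilde g(\mathbf E)\subset g(\mathbf O)$. By Lemma 1, $\tilde g$ is a diffeomorphism onto an open subset of $g(\mathbf O)$, with a regular inverse.

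Its image is the union of the compact set $\tilde g(\mathbf E)$ and the set $g(\mathbf O\setminus\operatorname{int}\mathbf E)$. The image is thus also relatively closed in the connected set $g(\mathbf O)$, so it equals $g(\mathbf O)$. By injectivity, $\tilde g(\mathbf E)=g(\mathbf E)$.

Define $\tilde f=\tilde g^{-1}$ on $g(\mathbf O)$ and $\tilde f=f$ elsewhere. This is a regular demand function, with the same range as $f$, and it is $C^\infty$ if $f$ is. It differs from $f$ only on $g(\mathbf E)$, where both functions take values in $\mathbf E$. For small $r$, property 1 follows.

*Step 4: the contradiction.* Let $a_\pm,b_\pm$ be the cross for $\tilde g$, with midpoints $a$ and $b$. The four prices $\tilde g(a_\pm)$ and $\tilde g(b_\pm)$ lie in $\mathbf P$. By (3),
$$
\tilde g(a_\pm)\cdot b<1,\qquad\tilde g(b_\pm)\cdot a<1.
$$
A convex rationalization on these prices must have $a_+\succ b$ and $a_-\succ b$, and hence $a\succ b$. In the same way, it must have $b\succ a$. This contradicts asymmetry.

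The same inequalities give $a\in\mathbf U(b)$ and $b\in\mathbf U(a)$. Both sets are open, because $\tilde f$ is an open map and the convex hull of an open set is open. So $\tilde f$ is refuted on $\mathbf P$. ∎

Cobb-Douglas demand, $f_l(p)=1/(Lp_l)$, is regular, since its Jacobian is negative definite. Applying the theorem to it gives the example announced in the introduction. The argument uses preferences only on a small tetrahedron inside the range of demand. The conjecture is thus not restored by asking for convexity only on the interior of the consumption set, or only on the range of demand.

### 3.2 Refutation from finite data

Let $\mathcal W$ be the set of $C^1$ demand functions that satisfy the weak axiom. We give demand functions the topology of uniform convergence on compact sets of prices.

**Theorem 2.** *Let $L\ge3$, and let $\mathbf P$ be a nonempty open set of prices. The demand functions that are refuted on $\mathbf P$ form an open and dense subset of $\mathcal W$. For each of them, and for every dense sequence in $\mathbf P$, there is an $n$ such that the first $n$ observations have no convex rationalization.*

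*Proof.* Openness and the last statement follow from Proposition 1. By Theorem 1, density follows once we show that regular demand functions are dense in $\mathcal W$.

Let $f\in\mathcal W$, let $c(p)=(p_1\cdots p_L)^{1/L}$, and let $\mathbf 1=(1,\dots,1)$. For $r>0$, set
$$
\pi(p)=p+r\,c(p)\mathbf 1,\qquad f_r(p)=D\pi(p)^{\mathsf T}f(\pi(p)).
$$
The map $f_r$ is nonnegative and $C^1$. Since $\pi$ is homogeneous of degree one,
$$
p\cdot f_r(p)=\pi(p)\cdot f(\pi(p))=1.
$$
So $f_r$ is a demand function, and $f_r\to f$ as $r\to0$.

Let $v\ne0$ satisfy $v\cdot f_r(p)=0$, and put $w=D\pi(p)v$. Then $w\cdot f(\pi(p))=0$, and
$$
v\cdot Df_r(p)v=w\cdot Df(\pi(p))w+r\,\big(\mathbf 1\cdot f(\pi(p))\big)\,v\cdot D^2c(p)v.
$$
The first term is nonpositive by Lemma 1(b). The vector $v$ is not proportional to $p$, since $p\cdot f_r(p)=1$. The Hessian of the geometric mean is negative in every such direction, so the second term is negative. Hence $f_r$ is regular. ∎

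The closure $\overline{\mathcal W}$ of $\mathcal W$ among continuous demand functions is completely metrizable. In this space, a typical demand function contradicts convexity wherever it is observed.

**Theorem 3.** *Let $L\ge3$. There is a dense $G_\delta$ subset of $\overline{\mathcal W}$ whose elements satisfy the weak axiom and are refuted on every nonempty open set of prices.*

*Proof.* Take a countable base of nonempty open sets of prices. For each of them, the demand functions refuted on it are open in $\overline{\mathcal W}$ by Proposition 1, and dense by Theorem 2.

Next, cover the pairs $(p,q)$ with $p\ne q$ by countably many compact sets of such pairs. On each of these, the requirement
$$
\max\{p\cdot f(q),\,q\cdot f(p)\}>1
$$
defines an open set of demand functions. By (2), this set contains all regular demand functions, so it is dense in $\overline{\mathcal W}$.

By Baire's theorem, the intersection of all these open sets is a dense $G_\delta$ set. Its elements have the stated properties. ∎

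### 3.3 Local rationalization

One might hope to repair the conjecture by adding further conditions on the derivatives of demand. The last result shows that such conditions cannot give a characterization. Its proof adapts the representation of monotone maps by skew-symmetric functions in Krauss (1985) and John (2001).

**Proposition 2.** *Let $f$ be a regular demand function and let $p_0\gg0$. There is a continuous and strictly convex preference relation on $\mathbf X$ that generates $f$ on a neighborhood of $p_0$.*

*Proof.* Let $x_0=f(p_0)$, let $g=f^{-1}$, and set $G(x)=e^{-Cp_0\cdot(x-x_0)}g(x)$. By (1), the matrix
$$
DG(x_0)=Dg(x_0)-Cp_0p_0^{\mathsf T}
$$
is negative definite for $C$ large.

Let $\nu(x)=\epsilon\sum_l\log(1+x_l)$. For small $\epsilon>0$, the field $H=G-\nabla\nu$ has a negative definite Jacobian on a closed ball $\mathbf O$ around $x_0$. Hence
$$
H(y)\cdot(y-x)\le H(x)\cdot(y-x)\quad\text{for }x,y\in\mathbf O. \tag{10}
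$$
For $x,y\in\mathbf X$, define
$$
k(y,x)=\sup\left\{\sum_i\lambda_iH(y_i)\cdot(y_i-x)+\min_{x'\in\mathbf O}H(x')\cdot\Big(y-\sum_i\lambda_iy_i\Big)\right\},
$$
where the supremum is over finitely many points $y_i\in\mathbf O$ and probability weights $\lambda_i$.

The function $k$ is finite and Lipschitz. It is convex in $x$, as a supremum of affine functions. It is concave in $y$, because the weights can be mixed and the minimum is concave. For $x\in\mathbf O$, inequality (10) and the choice $x'=x$ give $k(y,x)\le H(x)\cdot(y-x)$. Putting all the weight on $x$ gives $k(x,y)\ge H(x)\cdot(x-y)$.

Now set
$$
R(y,x)=\tfrac12\big(k(y,x)-k(x,y)\big)+\nu(y)-\nu(x).
$$
This function is continuous, skew-symmetric and strictly concave in $y$. The relation defined by $y\succeq x$ if $R(y,x)\ge0$ is therefore complete, continuous and strictly convex. For $x\in\mathbf O$ and $y\ne x$, we have $R(y,x)<G(x)\cdot(y-x)$. So $x$ is strictly preferred to every other bundle in $\mathbf B(g(x))$, and $\succeq$ generates $f$ on $g(\mathbf O)$. ∎

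Near each price vector, the demand function of Theorem 1 thus coincides with the demand of one of Shafer's consumers. It passes every local test that all such consumers pass, whatever the order of the derivatives involved. We do not characterize the demand functions of these consumers, but Theorem 1 and Proposition 2 show that, with three or more commodities, neither the weak axiom nor any local condition does.

## References

Afriat, S. N. (1967). The construction of utility functions from expenditure data. *International Economic Review* 8.

Aguiar, V. H., P. Hjertstrand, R. Serrano, et al. A rationalization of the weak axiom of revealed preference. arXiv:1906.00296.

Calogero, A., and R. Pini (2014). On Minty's theorem in the Heisenberg group. *Nonlinear Analysis* 104.

Gale, D. (1960). A note on revealed preference. *Economica* 27.

Houthakker, H. S. (1950). Revealed preference and the utility function. *Economica* 17.

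John, R. (2001). The concave nontransitive consumer. *Journal of Global Optimization* 20.

Keiding, H., and M. Tvede (2013). Revealed smooth nontransitive preferences. *Economic Theory* 54.

Kihlstrom, R., A. Mas-Colell and H. Sonnenschein (1976). The demand theory of the weak axiom of revealed preference. *Econometrica* 44.

Kim, T., and M. K. Richter (1986). Nontransitive-nontotal consumer theory. *Journal of Economic Theory* 38.

Krauss, E. (1985). A representation of arbitrary maximal monotone operators via subgradients of skew-symmetric saddle functions. *Nonlinear Analysis* 9.

Kübler, F., R. Malhotra and H. Polemarchakis (2021). Exact inference from finite market data. arXiv:2107.07294.

Quah, J. K.-H. (2006). Weak axiomatic demand theory. *Economic Theory* 29.

Rose, H. (1958). Consistency of preference: the two-commodity case. *Review of Economic Studies* 25.

Samuelson, P. A. (1938). A note on the pure theory of consumer's behaviour. *Economica* 5.

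Shafer, W. J. (1974). The nontransitive consumer. *Econometrica* 42.

Sonnenschein, H. (1971). Demand theory without transitive preferences, with applications to the theory of competitive equilibrium. In J. S. Chipman et al. (eds.), *Preferences, Utility, and Demand*. Harcourt Brace Jovanovich.

Varian, H. R. (1982). The nonparametric approach to demand analysis. *Econometrica* 50.
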